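\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\D}{\mathcal D}
\newcommand{\Sm}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\zp}{Z_{\infty}}
\newcommand{\ii}{\mathbf I}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the end-periodic index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

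\begin{abstract}
We give a short proof of the index theorem of Mrowka, Ruberman, and Saveliev for Dirac operators on manifolds with periodic ends. An integration by parts against a cutoff function replaces the regularized trace, and finite propagation speed replaces the global heat kernel estimates. The same argument yields the extension of the theorem to non-Fredholm operators.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the index theorem for end-periodic Dirac operators due to Mrowka, Ruberman, and Saveliev \cite{MRS}.

The model for that theorem is the formula of Atiyah, Patodi, and Singer \cite{APS}. For a Fredholm Dirac operator on a manifold with a cylindrical end, it expresses the index as the integral of the local index form minus half of the $\eta$--invariant of the cross-section. In \cite{MRS}, the cylinder is replaced by half of an infinite cyclic cover, a setting whose Fredholm theory goes back to Taubes \cite{taubes}.

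Let $X$ be a closed oriented Riemannian manifold of even dimension $n$, and $p:\tilde X\to X$ the infinite cyclic cover determined by a primitive class in $H^1(X;\Z)$. Write $x\mapsto x+1$ for the covering translation, and fix a smooth $f:\tilde X\to\R$ with $f(x+1)=f(x)+1$, so that $df$ descends to $X$. The lifts of a connected oriented hypersurface $Y$ dual to this class cut $\tilde X$ into segments $W_k$, $k\in\Z$. Given a compact oriented manifold $Z$ with boundary $Y$ (outward normal first), form the end-periodic manifold
\[
\zp\;=\;Z\,\cup\,W_0\,\cup\,W_1\,\cup\,\cdots .
\]
Give it a metric and a graded Dirac bundle $\Sm=\Sm^+\oplus\Sm^-$ which are pulled back from $X$ over the end. We write $\D^{\pm}$ for the chiral Dirac operators and $\ii(\D^+)$ for the local index form, and let $1$--forms act by Clifford multiplication. On $X$ we have the twisted operators
\[
\D^{\pm}_z\;=\;\D^{\pm}(X)-\ln z\cdot df,\qquad z\in\C^*.
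\]

\begin{thm}[Mrowka--Ruberman--Saveliev]\label{T:main}
If the $L^2$--closure of $\D^+(\zp)$ is Fredholm then, for any form $\omega$ on $X$ with $d\omega=\ii(\D^+(X))$,
\begin{equation}\label{E:index}
\ind\D^+(\zp)\;=\;\int_Z\ii(\D^+(Z))-\int_Y\omega+\int_X df\wedge\omega-\frac12\,\eta(X).
\end{equation}
Here $\eta(X)=\lim_{t\to0}\eta(t)$ is the periodic $\eta$--invariant, with
\begin{equation}\label{E:eta}
\eta(t)\;=\;\frac1{\pi i}\int_t^{\infty}\oint_{|z|=1}\Tr\left(df\cdot\D^+_z\exp(-r\D^-_z\D^+_z)\right)\frac{dz}z\,dr.
\end{equation}
\end{thm}

The convergence of the integral and the existence of the limit are part of the assertion. No product structure near $Y$ is assumed.

The proof in \cite{MRS} constructs a regularized trace on $\zp$, computes its value on commutators, and finds the limits of the regularized heat supertrace as $t\to0$ and $t\to\infty$. These steps rest on Gaussian bounds for heat kernels and their gradients valid for all time, a Duhamel construction, and the exponential decay of harmonic spinors; see Sections 3, 4, 5, and 10 of that paper. Taylor \cite{taylor} extended the theorem to families using the same regularized trace. The other approaches known to us cover different classes of ends. Savin and Zhuikov \cite{SZ} use $K$--theory to treat periodic operators on surfaces with a cylindrical end. Hochs and Wang \cite{HW}, building on \cite{HWW}, glue parametrices to split the index into a local integral and a contribution from infinity when the end is a warped product.

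\subsection{An outline of the proof}
Let $\D$ be the full Dirac operator on $\zp$. Since $\D$ is Fredholm, the projection onto its kernel is $\psi(\D)$ for an even bump function $\psi$ with $\psi(0)=1$. The function
\[
h_t(\lambda)\;=\;\bigl(e^{-t\lambda^2}-\psi(\lambda)\bigr)/\lambda
\]
is odd and of Schwartz class. For a compactly supported function $\chi$, one integration by parts gives
\[
\operatorname{Str}\bigl(\chi\,\psi(\D)\bigr)\;=\;\operatorname{Str}\bigl(\chi\,e^{-t\D^2}\bigr)+\Tr\bigl(d\chi\cdot h_t(\D)|_{\Sm^+}\bigr),
\]
where each trace is an integral over a compact set. We take $\chi$ to be a step function and push the step down the end. The left-hand side tends to the index. The last term tends to $-\eta(t)/2$, uniformly in $t\le1$, because a wave starting far from $Z$ takes a long time to reach it. As $t\to0$, the remaining term gives the three integrals in \eqref{E:index} by the local index theorem and Stokes' theorem.

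Thus there is no trace to regularize, and no limit $t\to\infty$ to take on $\zp$. None of the heat kernel estimates listed above is needed, and neither is Taubes' Fredholm criterion.

The tools themselves are old. The integration by parts is a form of the axial current identity, used in index theory by Callias \cite{callias}; see \cite{KY} for a physical derivation of the cylindrical formula from the axial anomaly. Cutoff supertraces appear in Roe's work on open manifolds \cite{roe} and, for cylindrical ends, in Bunke--Koch \cite{BK} and Wahl \cite{wahl}. The method of estimating the kernel of $h(\D)$ by the tail of the Fourier transform of $h$ is due to Cheeger, Gromov, and Taylor \cite{CGT}. We use the Fourier--Laplace transform as in \cite{taubes} and \cite[Section 2]{MRS}. Our contribution is to apply these tools to $h_t$, which reduces Theorem \ref{T:main} to a single comparison of kernels.

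\subsection{Organization}
Section \ref{S:operators} recalls the standard facts we use and states the comparison of kernels. The integration by parts is done in Section \ref{S:comm}, and Theorem \ref{T:main} is proved in Section \ref{S:proof}. Section \ref{S:non}, which is not needed for Theorem \ref{T:main}, treats the non-Fredholm case. The statements about kernels are proved in Section \ref{S:estimates}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{End-periodic operators}\label{S:operators}

\subsection{Standard facts}
By an operator of \emph{Dirac type} we mean a Dirac operator plus an odd symmetric bundle endomorphism. Let $\D$ be such an operator on $\zp$, equal over the end to the lift of an operator $\D(X)$. The endomorphism is zero in Theorem \ref{T:main}; we allow it for the sake of Section \ref{S:non}. Put
\[
\D_\theta\;=\;\D(X)-i\theta\,df,\qquad 0\le\theta\le2\pi .
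\]
This operator is self-adjoint, and its chiral parts are $\D^\pm_z$ with $\ln z=i\theta$. We write $\tr^\pm$ for the fiberwise trace over $\Sm^\pm$, and $\str=\tr^+-\tr^-$.

Besides interior elliptic regularity and the Sobolev embedding theorem, we use two standard facts, valid on both $\zp$ and $X$.

\medskip\noindent
\emph{Finite propagation speed} \cite{chernoff}. The operator $\D$ is essentially self-adjoint on $C_0^\infty$. For $u\in C_0^\infty$, the section $(e^{is\D}u)(x)$ is smooth in $(s,x)$ and vanishes when $d(x,\supp u)>|s|$.

\medskip\noindent
\emph{The local index theorem} \cite[Theorems 2.30 and 4.1]{BGV}, \cite[Section 2]{roe}. The kernel $K_t$ of $e^{-t\D^2}$ satisfies
\begin{equation}\label{E:local}
\str K_t(x,x)\,dx\;=\;\sum_{j=0}^{n/2}t^{-j}a_j(x)+O(t)\qquad\text{as }t\to0,
\end{equation}
uniformly on compact sets. The $n$--forms $a_j$ are universal smooth expressions in finitely many derivatives of the coefficients of $\D$ at $x$. If $\D$ is a Dirac operator then $a_0=\ii(\D^+)$ and $a_j=0$ for $j>0$. (Remark \ref{R:local} recalls how \eqref{E:local} follows from the case of closed manifolds.)

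\subsection{Smoothing kernels}
The next two results are proved in Section \ref{S:estimates}. Neither assumes that $\D$ is Fredholm.

\begin{lemma}\label{L:kernel}
Let $L$ be either $\D$ or one of the $\D_\theta$, and let $h$ be a Schwartz function. Then $h(L)$ has a smooth kernel $K$, and
\[
|K(x,y)|\;\le\;C\sup_{\lambda\in\spec L}\,(1+\lambda^2)^n\,|h(\lambda)|
\]
with $C$ independent of $h$, $x$, $y$, and $\theta$. The kernel of $h(\D_\theta)$ is continuous in $(\theta,x,y)$.
\end{lemma}

Let $k_h$ be the restriction to the diagonal of the kernel of $h(\D)$ on $\zp$. Let $\bar k_h$ be the same restriction for the operator
\[
\frac1{2\pi}\int_0^{2\pi}h(\D_\theta)\,d\theta
\]
on $X$. We measure the tail of $\hat h(s)=\int e^{-is\lambda}h(\lambda)\,d\lambda$ by
\[
T_R(h)\;=\;\sum_{j=0}^{2n}\int_{|s|\ge R}|\hat h^{(j)}(s)|\,ds .
\]

\begin{proposition}\label{P:compare}
There is a constant $C$ such that
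\[
|k_h(x)-\bar k_h(p(x))|\;\le\;C\,T_R(h)
\]
for all Schwartz functions $h$, all $R\ge1$, and all $x\in\zp$ with $d(x,Z)>2R$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A commutator formula}\label{S:comm}

The following identity takes the place of the McKean--Singer cancellation.

\begin{lemma}\label{L:comm}
For any odd Schwartz function $h(\lambda)$ and any $\chi\in C_0^\infty(\zp)$,
\[
\int_{\zp}\chi\,\str k_{\lambda h}\;dx\;=\;-\int_{\zp}\tr^+(d\chi\cdot k_h)\;dx .
\]
\end{lemma}

\begin{proof}
Since $h$ is odd, $h(\D)$ reverses the grading. Let $H$ be its part from $\Sm^+$ to $\Sm^-$, with kernel $K$. In this proof, $\Tr$ denotes the integral of the trace of a kernel over the diagonal.

If $B$ is a first order differential operator from $\Sm^-$ to $\Sm^+$ with compactly supported coefficients, then $\Tr(BH)=\Tr(HB)$. Indeed, by a partition of unity we may assume that $B=b$ or $B=b\,\partial_j$, where $b$ is a matrix function supported in a chart, and we may write kernels using the Lebesgue measure of that chart. In the first case the two integrands agree. In the second they differ by $\partial_j\tr\,(b(x)K(x,x))$, which integrates to zero.

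Taking $B=\D^-\circ\chi=\chi\,\D^-+d\chi$, we obtain
\[
\Tr(\chi\,\D^-H)-\Tr(H\D^-\chi)\;=\;-\Tr(d\chi\cdot H).
\]
This is the claim, because $\D h(\D)$ equals $\D^-H$ on $\Sm^+$ and $H\D^-$ on $\Sm^-$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The index theorem}\label{S:proof}

Assume that $\D^+$ is Fredholm on $\zp$. Then the self-adjoint operator $\D$ has finite dimensional kernel and closed range, so for some $a>0$ it has no non-zero spectrum in $[-2a,2a]$. Fix a smooth even function $\psi\ge0$ which is supported in this interval and equals one on $[-a,a]$. Then $\psi(\D)$ is the orthogonal projection onto $\ker\D$. For $t>0$, put
\[
g_t(\lambda)=e^{-t\lambda^2},\qquad h_t(\lambda)=\bigl(g_t(\lambda)-\psi(\lambda)\bigr)/\lambda .
\]
The numerator is even and vanishes at zero, so $h_t$ is an odd Schwartz function.

Next we choose the cutoff functions. Let $\beta_0$ be a smooth non-increasing function equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$, and let $\beta(u)=\int_{u-1}^u\beta_0$. Then $\sum_{m\in\Z}\beta'(u+m)=-1$, since the sum telescopes. Extend $f$ smoothly from the end to $\zp$ and set
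\[
\chi_N=\beta(f-N),\qquad \varphi_N=-\beta'(f-N)\ge0,\qquad\text{so that}\quad d\chi_N=-\varphi_N\,df .
\]
Both functions have compact support, and $d(\supp\varphi_N,Z)\to\infty$ as $N\to\infty$. We only consider integers $N$ so large that $f<N$ on $Z$ and on all $W_k$ with $k<0$. Then $\chi_N=1$ near $Z$, and the values of $\varphi_N$ over any point of $X$ add up to one. Hence
\begin{equation}\label{E:fold}
\int_{\zp}\varphi_N\;p^*\alpha\;=\;\int_X\alpha
\end{equation}
for every continuous $n$--form $\alpha$ on $X$.

Lemma \ref{L:comm} applied to $h_t$ and $\chi_N$ reads
\begin{equation}\label{E:main}
\int_{\zp}\chi_N\str k_\psi\,dx\;=\;\int_{\zp}\chi_N\str k_{g_t}\,dx\;-\;\int_{\zp}\varphi_N\tr^+(df\cdot k_{h_t})\,dx .
\end{equation}
We call these the projection term, the heat term, and the commutator term.

\subsection{The projection term}
The function $\tr^\pm k_\psi$ is the sum of the pointwise squared norms of an orthonormal basis of $\ker\D^\pm$. By dominated convergence,
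\begin{equation}\label{E:left}
\lim_{N\to\infty}\int_{\zp}\chi_N\str k_\psi\,dx\;=\;\ind\D^+(\zp).
\end{equation}
The integrability of $\tr k_\psi$ also gives the half of Taubes' criterion that we need.

\begin{lemma}\label{L:gap}
For every $\theta$, the function $\psi$ vanishes on the spectrum of $\D_\theta$. In particular, that spectrum is disjoint from $[-a,a]$.
\end{lemma}

\begin{proof}
Since $T_R(\psi)\to0$ as $R\to\infty$, Proposition \ref{P:compare} gives
\[
\frac1{2\pi}\int_0^{2\pi}\Tr\psi(\D_\theta)\,d\theta\;=\;\int_X\tr\bar k_\psi\,dx\;=\;\lim_{N\to\infty}\int_{W_N}\tr k_\psi\,dx\;=\;0 .
\]
The function $\Tr\psi(\D_\theta)$ is continuous and non-negative, so it vanishes identically. As $\psi\ge0$, this forces $\psi$ to vanish at every eigenvalue.
\end{proof}

It follows that $\int_X\ii(\D^+(X))=\ind\D^+(X)=0$, so a form $\omega$ as in Theorem~\ref{T:main} exists.

\subsection{The commutator term}
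The functions $h_t$ are not bounded in Schwartz space as $t\to0$, but the tails of their Fourier transforms remain small.

\begin{lemma}\label{L:tail}
There is a constant $C$ such that $T_R(h_t)\le C/R$ for all $R\ge1$ and $0<t\le1$.
\end{lemma}

\begin{proof}
From $\lambda h_t=g_t-\psi$ we get
\[
i\,\hat h_t'(s)\;=\;t^{-1/2}\,\hat g_1(s/\sqrt t\,)-\hat\psi(s).
\]
Since $\hat g_1$ is a Schwartz function, the $j$-th derivative of the first term is bounded by
\[
C_j\,t^{-(j+1)/2}\,|s/\sqrt t\,|^{-j-3}\;=\;C_j\,t\,|s|^{-j-3}.
\]
The second term is a fixed Schwartz function. Hence $|\hat h_t^{(j)}(s)|\le C|s|^{-3}$ for $|s|\ge1$, $t\le1$, and $1\le j\le2n$. Integrating the case $j=1$ from $\pm\infty$, where $\hat h_t$ vanishes, gives $|\hat h_t(s)|\le C|s|^{-2}$. Now integrate these bounds over $|s|\ge R$.
\end{proof}

\begin{proposition}\label{P:eta}
The integral \eqref{E:eta} converges for $t>0$ and, uniformly in $t\in(0,1]$,
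\[
\lim_{N\to\infty}\int_{\zp}\varphi_N\tr^+(df\cdot k_{h_t})\,dx\;=\;\frac12\,\eta(t).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{P:compare} and Lemma \ref{L:tail}, the supremum of $|k_{h_t}-\bar k_{h_t}\circ p|$ over $\supp\varphi_N$ tends to zero as $N\to\infty$, uniformly in $t\in(0,1]$. The function $\varphi_N$ is non-negative and its integral is the volume of $X$. So, by \eqref{E:fold}, the integrals in question converge uniformly to
\begin{equation}\label{E:limit}
\int_X\tr^+(df\cdot\bar k_{h_t})\,dx\;=\;\frac1{2\pi}\int_0^{2\pi}\Tr\bigl(df\cdot h_t(\D_\theta)|_{\Sm^+}\bigr)\,d\theta .
\end{equation}
By Lemma \ref{L:gap},
\[
h_t(\D_\theta)\;=\;\D_\theta^{-1}e^{-t\D_\theta^2}\;=\;\int_t^\infty\D_\theta\,e^{-r\D_\theta^2}\,dr .
\]
By Lemmas \ref{L:kernel} and \ref{L:gap}, the kernel of the integrand is $O(e^{-a^2r/2})$ for $r\ge t$, uniformly in $\theta$. We may therefore take the trace under the integral sign and change the order of integration. Since $dz/z=i\,d\theta$, this turns \eqref{E:limit} into $\eta(t)/2$.
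\end{proof}

\subsection{The heat term}
Combining \eqref{E:main}, \eqref{E:left}, and Proposition \ref{P:eta}, we find that, \emph{uniformly} in $t\in(0,1]$,
\begin{equation}\label{E:uniform}
\lim_{N\to\infty}\int_{\zp}\chi_N\str k_{g_t}\,dx\;=\;\ind\D^+(\zp)+\frac12\,\eta(t).
\end{equation}

Now let $\D$ be a Dirac operator. Fix $N$ and let $t\to0$. By the local index theorem, the integral in \eqref{E:uniform} tends to $\int\chi_N\,\ii(\D^+)$. The end $W_0\cup W_1\cup\cdots$ has oriented boundary $-Y$, and on it
\[
\chi_N\,\ii(\D^+)\;=\;d(\chi_N\,p^*\omega)+\varphi_N\,p^*(df\wedge\omega).
\]
Stokes' theorem and \eqref{E:fold} give
\begin{equation}\label{E:stokes}
\int_{\zp}\chi_N\,\ii(\D^+)\;=\;\int_Z\ii(\D^+(Z))-\int_Y\omega+\int_X df\wedge\omega ,
\end{equation}
which does not depend on $N$. Because the convergence in \eqref{E:uniform} is uniform, the right-hand side of \eqref{E:uniform} also has a limit as $t\to0$, and this limit is \eqref{E:stokes}. Thus $\eta(X)$ exists and \eqref{E:index} holds, which proves Theorem \ref{T:main}. \qed

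%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The non-Fredholm case}\label{S:non}

Formula \eqref{E:uniform} also yields the extension of Theorem \ref{T:main} whose proof is sketched in \cite[Section 7]{MRS}. Let $\D$ be a Dirac operator, and assume only that $\D_z^+$ is invertible for $z$ outside a discrete subset of $\C^*$.

On Sobolev spaces with weight $e^{\ep f}$, the operator $\D^+(\zp)$ is conjugate to $\D^+-\ep\,df:L^2_1\to L^2$. By Taubes \cite[Lemma 4.3]{taubes}, it is Fredholm exactly when $\D^+_z$ is invertible on the circle $|z|=e^\ep$. This is so for all small $\ep\ne0$. By continuity, the index then depends only on the sign of $\ep$, and we denote it by $\ind_\pm\D^+(\zp)$. Put
\[
\eta_\ep(t)\;=\;\frac1{\pi i}\int_t^{\infty}\oint_{|z|=e^\ep}\Tr\left(df\cdot\D^+_z\exp(-r(\D^+_z)^*\D^+_z)\right)\frac{dz}z\,dr .
\]

\begin{thm}[Mrowka--Ruberman--Saveliev]\label{T:non}
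For small $\ep\ne0$, the function $\eta_\ep(t)$ is a polynomial in $1/t$ plus a term tending to zero with $t$. The constant term of this polynomial has limits $\eta_\pm(X)$ as $\ep\to0\pm$. For any $\omega$ with $d\omega=\ii(\D^+(X))$,
\[
\ind_\pm\D^+(\zp)\;=\;\int_Z\ii(\D^+(Z))-\int_Y\omega+\int_X df\wedge\omega-\frac12\,\eta_\pm(X).
\]
\end{thm}

\begin{proof}
Apply \eqref{E:uniform} to the operator of Dirac type with chiral parts $\D^+-\ep\,df$ and $\D^-+\ep\,df$. Its twisted family on $X$ has chiral parts $\D_z^+$ and $(\D_z^+)^*$ with $\ln z=\ep+i\theta$, so its function $\eta(t)$ is $\eta_\ep(t)$. Let $a_j$ be its coefficients in \eqref{E:local}, and put
\[
q_\ep(t)\;=\;\sum_{j=0}^{n/2}t^{-j}\int_{\zp}\chi_N\,a_j .
\]
This does not depend on $N$. Indeed, the values of $\chi_{N+1}-\chi_N$ over any point of $X$ add up to one, so increasing $N$ by one changes the $j$-th coefficient by $\int_Xa_j$. These integrals vanish, since by the McKean--Singer formula the heat supertrace on $X$ equals $\ind(\D^+(X)-\ep\,df)=0$ for all $t$.

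Subtract $q_\ep(t)$ from both sides of \eqref{E:uniform} and interchange the limits as before to obtain
\[
\lim_{t\to0}\,\Bigl(\ind_\pm\D^+(\zp)+\frac12\,\eta_\ep(t)-q_\ep(t)\Bigr)\;=\;0 .
\]
The constant term of $q_\ep$ is continuous in $\ep$, and at $\ep=0$ it is given by \eqref{E:stokes}. All three assertions follow.
\end{proof}

The formula stated in \cite[Section 7]{MRS} is the average of these two. It expresses $\ind_+$ with the correction term $-(h+\eta(X))/2$, where $\eta(X)$ is the mean of $\eta_\pm(X)$ and $h=\ind_--\ind_+$. That paper also describes the integer $h$ as a count of spectral points on the unit circle. This description is the change of index formula of \cite{MRS11}, which we do not reprove.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Kernel estimates}\label{S:estimates}

It remains to prove the two results stated in Section \ref{S:operators}.

\begin{proof}[Proof of Lemma \ref{L:kernel}]
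Let $m\ge n$. By interior elliptic regularity and the Sobolev embedding theorem, the map
\[
e_x:L^2\to\Sm_x,\qquad e_x(u)=\bigl((L+i)^{-m}u\bigr)(x),
\]
is bounded and norm continuous in $x$. The bound is uniform in $x$ and $\theta$, because $\theta$ ranges over a compact set and finitely many charts cover the manifold up to translation. Write $h(L)=(L+i)^{-m}\,g(L)\,(L-i)^{-m}$, where $g(\lambda)=(1+\lambda^2)^mh(\lambda)$. The outer factors are adjoint to each other, so $h(L)$ has the kernel
\[
K(x,y)\;=\;e_x\,g(L)\,e_y^* .
\]
Taking $m=n$ gives the estimate. Taking $m$ large makes $e_x$ as many times differentiable in $x$ as we wish, so $K$ is smooth. Finally, $\D_\theta+i:L^2_{j+1}\to L^2_j$ is a norm continuous family of isomorphisms for each $j$. Hence $e_x$ and $g(\D_\theta)$ are norm continuous in $(\theta,x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:compare}]
Fix a function $\rho\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$, and write $h=h_{\rm in}+h_{\rm out}$ with $\hat h_{\rm in}(s)=\rho(s/R)\,\hat h(s)$. By Fourier inversion,
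\[
(1+\lambda^2)^n\,|h_{\rm out}(\lambda)|\;\le\;\int_\R\bigl|(1-\partial_s^2)^n\,\hat h_{\rm out}(s)\bigr|\,ds\;\le\;C\,T_R(h),
\]
with $C$ independent of $R\ge1$. Lemma \ref{L:kernel} then bounds both $k_{h_{\rm out}}$ and $\bar k_{h_{\rm out}}$ by a fixed multiple of $T_R(h)$. So it suffices to prove that $k_h(x)=\bar k_h(p(x))$ when $\hat h$ is supported in $[-2R,2R]$.

For a smooth section $v$ with compact support in $\zp\setminus Z\subset\tilde X$, define its Fourier--Laplace transform, a section over $X$, by
\[
(F_\theta v)(p(y))\;=\;\sum_{m\in\Z}e^{i\theta(f(y)+m)}\,v(y+m).
\]
Directly from this definition,
\[
F_\theta\,\D v=\D_\theta\,F_\theta v\qquad\text{and}\qquad v(x)=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta f(x)}\,(F_\theta v)(p(x))\,d\theta .
\]
Let $U$ be a ball about $x$ with $d(U,Z)>2R$, and let $u\in C_0^\infty(U;\Sm)$. For $|s|\le2R$, finite propagation speed keeps the support of $e^{is\D}u$ in a compact subset of $\zp\setminus Z$. Therefore $w=F_\theta\,e^{is\D}u$ is defined and solves $\partial_sw=i\D_\theta w$, so that $w=e^{is\D_\theta}F_\theta u$. Integrating against $\hat h(s)/2\pi$ gives
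\[
F_\theta\,h(\D)u\;=\;h(\D_\theta)\,F_\theta u .
\]
Let $K_\theta$ be the kernel of $h(\D_\theta)$. The inversion formula for $v=h(\D)u$ becomes
\[
(h(\D)u)(x)\;=\;\int_U\left(\frac1{2\pi}\int_0^{2\pi}e^{i\theta(f(y)-f(x))}\,K_\theta(p(x),p(y))\,d\theta\right)u(y)\,dy .
\]
Since $u$ is arbitrary, the expression in parentheses is the kernel of $h(\D)$ at $(x,y)$ for all $y\in U$. Setting $y=x$ gives $k_h(x)=\bar k_h(p(x))$.
\end{proof}

\begin{remark}\label{R:local}
The same splitting reduces \eqref{E:local} on $\zp$ to the closed case. Near a point $x_0$, trivialize $\Sm$ so that an orthonormal frame acts by constant matrices. Interpolating the frame to a constant one and cutting off the zero order term, we obtain an operator $\D'$ of Dirac type on a torus which agrees with $\D$ on a ball about $x_0$. Split $h=g_t$ as above, with a fixed $R$ much smaller than the radius of this ball. By finite propagation speed, the kernels of $h_{\rm in}(\D)$ and $h_{\rm in}(\D')$ agree near $(x_0,x_0)$. Those of $h_{\rm out}(\D)$ and $h_{\rm out}(\D')$ are bounded by $C_R\,T_R(g_t)$, which vanishes to infinite order as $t\to0$.
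\end{remark}

\end{document}
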